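\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\mb}{\mathbf 1}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathsf M}

\title[Long-time propagation of chaos for dilute flocks]{Collective behavior models with vision constraints in the dilute regime: long-time propagation of chaos without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider deterministic agents in dimension $d\ge2$ which move freely and, after a short reaction time, align with the agents that appear in their field of vision. In the Boltzmann--Grad regime we prove propagation of chaos in total variation towards a Boltzmann equation, on the whole time interval on which its solution is bounded. The dynamics is dissipative and non-reciprocal, the data may be large, and the vision sets need only be measurable. The proof compares the flock with a truncated system and exploits the finite speed at which information travels. It uses no invariant measure and no conservation law other than that of mass.
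\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the propagation of chaos for a flock in which each agent has a limited field of vision and reacts to its neighbors one at a time. Let $d\ge2$ and let $\VV\subset\{|v|\le V_m\}\subset\R^d$ be a compact set of velocities. Let $\e\in(0,1/4)$ be the range of vision and $h=\delta\e$ the reaction time, where $\delta>0$ is arbitrary and fixed. Agent $i\in\{1,\dots,N\}$ has a position $X^i_t\in\T^d$ and a right-continuous, piecewise constant velocity $V^i_t\in\VV$, with $\dot X^i_t=V^i_t$. We say that $j$ \emph{meets} $i$ at time $t$ if
\[
X^j_t-X^i_t=\e\xi,\qquad |\xi|=1,\qquad (V^i_t-V^j_t)\cdot\xi>0 .
\]
Given a Borel map $\Psi:\mathbb S^{d-1}\times\VV\times\VV\to\VV$, we say that $j$ \emph{triggers} $i$ if in addition $\Psi(\xi,V^i_t,V^j_t)\ne V^i_t$. In that case
\begin{equation}\label{sys}
V^i_{t+h}=\Psi(\xi,V^i_t,V^j_t),
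\end{equation}
and velocities change in no other way. Among simultaneous triggers we retain the lexicographically smallest value of $\Psi$. The triggers in $[mh,(m+1)h)$ are finite in number and determine the motion on the next such interval. Hence the dynamics is globally defined for every initial configuration. Our main example is the Cucker--Smale rule with vision constraints,
\begin{equation}\label{cs}
\Psi(\xi,v,v_*)=v+\kappa\,\mb_{K(v)}(\xi)\,(v_*-v),\qquad 0<\kappa<\tfrac12,
\end{equation}
where $K(v)\subset\mathbb S^{d-1}$ is the set of directions seen by an agent with velocity $v$.

Sharp vision sets were incorporated in the Cucker--Smale model \cite{CuS} by Carrillo, Choi, Hauray and Salem \cite{CCHS}, who proved the mean-field limit. Choi and Salem \cite{CS}, whose paper is our starting point, added a truncated noise. Both results are local in time and impose geometric conditions on the vision sets. Other mean-field limits with rough kernels can be found in \cite{BDJ,JW}. In the mean-field scaling each agent averages over a positive fraction of the flock, and this averaging is what produces independence. Real animals respond to only a few neighbors \cite{Bal}. Accordingly, much of the physics of Vicsek-type models \cite{Vic} rests on the opposite regime,
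\begin{equation}\label{BG}
N\to\infty,\qquad N\e^{d-1}\to1,
\end{equation}
in which an agent has finitely many encounters per unit time, each with an effect of order one. Following Bertin, Droz and Gr\'egoire \cite{BDG}, one assumes molecular chaos and obtains a Boltzmann equation. With $v'=\Psi(\xi,v,v_*)$, its weak form for \eqref{sys} is
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi f=\int v\cdot\nabla_x\varphi\,f+\int\big(\varphi(x,v')-\varphi(x,v)\big)f(x,v)f(x,v_*)\big((v-v_*)\cdot\xi\big)_+\,d\xi\,dv_*\,dv\,dx .
\end{equation}
The assumption has been questioned, since alignment creates correlations and can form clusters \cite{CM,HWF,TWF}. The issue is what happens after many collisions per agent, because that is when collective motion develops.

For hard spheres, Lanford \cite{Lan} derived the Boltzmann equation for a fraction of the mean free time. Deng, Hani and Ma \cite{DHM,DHM2} extended the derivation to the lifespan of a regular solution, and short-range potentials are treated in \cite{DJW,OAI}. All these works concern Hamiltonian dynamics. For alignment, propagation of chaos is known for spatially homogeneous Kac-type processes \cite{CDW}. Spatial models with random collisions are studied in \cite{GM,Rez}. For deterministic dissipative collisions, a linear Boltzmann equation has been derived from the inelastic Lorentz gas \cite{DN}. We know of no derivation beyond short times of a nonlinear Boltzmann equation from deterministic alignment dynamics.

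We prove that \eqref{weak} describes the system \eqref{sys} for as long as the spatial density of its solution stays bounded. The argument is self-contained and differs from the cumulant expansion and cutting algorithm of \cite{DHM}. We first study a truncated system, in which an agent is deleted once its history involves more than $n$ agents. This system can be analyzed for all times with crude, $n$-dependent bounds. The deleted agents, however, are still present in the true flock. They spread errors, and we know nothing about their trajectories except a bound on the speed. They would be hit at a bounded rate if they were independent of the other agents. To test this we remove the history of an agent which is hit. Either the erroneous trajectory is still there, and the hit was due to chance, or the removal has affected some agent which was hit earlier. We then repeat the test with that agent. This recursion could run through the whole collision graph. But information travels at finite speed, so on a short time window all the agents it produces lie in one small ball. The recursion is then subcritical, uniformly in $n$.

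Several ingredients are classical. Expansions in histories go back to Wild sums and interaction graphs \cite{APST,GM,Szn}. Truncated dynamics and time layers are used, in a different way, in \cite{DHM}. Removing agents is the binomial form of the Mecke formula \cite{LP}, and tracking differences between coupled systems is the idea of disagreement percolation \cite{BM}. The generating function in Appendix \ref{app} is close in spirit to those of \cite{BGSS}. The new point is the recursion just described.

{\bf Notations.-} A \emph{line} $z=(x,v)$ is the path $t\mapsto x+tv$ in $\T^d$. We write $\omega$ for the initial configuration and $\omega\setminus S$ for the configuration with the agents of $S$ removed. Limits, and the symbol $o(1)$, refer to arbitrary sequences satisfying \eqref{BG}. Removing a bounded number of agents gives another such sequence. We put $(N)_k=N(N-1)\cdots(N-k+1)$. Constants $C$ may depend on the model, on $f$ and on $T$. Any other dependence is shown by a subscript.

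{\bf Organization of the paper.-} Section \ref{sec:main} contains the assumptions and the main result. Collision diagrams are introduced in Section \ref{sec:diag}, and the truncated system is studied in Section \ref{sec:trunc}. Section \ref{sec:err} contains the deterministic estimates on the propagation of errors. The theorem is proved in Section \ref{sec:proof}, using two counting estimates which are established in Appendix \ref{app}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Reaction rules}
Fix a finite Borel measure $dv$ on $\VV$, and set
\[
v'=\Psi(\xi,v,v_*),\qquad v_*'=\Psi(-\xi,v_*,v),\qquad d\Lambda=\big((v-v_*)\cdot\xi\big)_+\,dv\,dv_*\,d\xi .
\]
We make the following assumptions.
\begin{itemize}
\item[\bf (H1)] The measure $dv$ gives no mass to straight lines of $\R^d$.
\item[\bf (H2)] The images of $\mb_{v'\ne v}\Lambda$ under $(v,v')$ and under $(v_*,v')$, and the image of $\mb_{v'\ne v,\,v_*'\ne v_*}\Lambda$ under $(v',v_*')$, have bounded densities with respect to $dv\otimes dv$.
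\item[\bf (H3)] For $\Lambda$-a.e.\ $(v,v_*,\xi)$, two isolated agents in $\R^d$ which meet with these data do not meet again.
\end{itemize}

{\bf (Example 1)} Let $\VV$ be a closed ball with Lebesgue measure, and let $\Psi$ be given by \eqref{cs}, where $\{(v,\xi):\xi\in K(v)\}$ is any Borel set. For fixed $\xi$, the three maps in {\bf (H2)} are restrictions of linear maps with Jacobians $\kappa^d$, $(1-\kappa)^d$ and $(1-2\kappa)^d$. Moreover $v_*'-v'$ is a positive multiple of $v_*-v$, which gives {\bf (H3)}.

{\bf (Example 2)} Let $d=2$ and let $\VV$ be the unit circle with arc length. Each agent turns towards the heading of the other by the fraction $\kappa\in(0,1/2)$ of the angle between them. This is a noiseless Vicsek rule with partial alignment. The same verification applies in angular variables.

\subsection{The kinetic equation}
The \emph{velocities of a collision} are $v$ and $v_*$, together with $v'$ if $v'\ne v$ and $v_*'$ if $v_*'\ne v_*$. Let $\Lambda_-(w)$ be the measure $((w-v_*)\cdot\xi)_+\,dv_*\,d\xi$, with $v=w$, restricted to the set where $(v',v_*')\ne(v,v_*)$. Let $\Lambda_+(w)$ be the disintegration of $\mb_{v'\ne v}\Lambda$ along $v'=w$, with respect to the reference measure on $\VV$. By {\bf (H1)}--{\bf (H3)} and the symmetry of $\Lambda$, there is a set $\VV_0$ of full measure such that, for $w\in\VV_0$:
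\begin{itemize}
\item[\bf (P1)] $\Lambda_\pm(w)$ has mass at most $C$, and under it each of the other velocities of the collision has a density bounded by $C$;
\item[\bf (P2)] $\Lambda_\pm(w)$-a.e.\ collision satisfies the conclusion of {\bf (H3)}, and no difference of two of its velocities is a real multiple of a vector of $\mathbb Z^d$.
\end{itemize}
We put $\Lambda_\pm(w)=0$ for $w\notin\VV_0$, and define
\[
Q^+(g,\tilde g)(w)=\int g(v)\tilde g(v_*)\,d\Lambda_+(w),\qquad \nu[g](w)=\int\mb_{v'\ne v}\,g(v_*)\,d\Lambda_-(w).
\]
The strong form of \eqref{weak} is
\begin{equation}\label{bol}
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-\nu[f]f,\qquad f|_{t=0}=f_0,
\end{equation}
understood in integrated form along every line. Both operators are bounded in the supremum norm. Thus a bounded probability density $f_0$ gives rise, by Picard iteration, to a unique solution on a maximal interval $[0,T_*)$, bounded on compact subintervals. It is a probability density at each time. By {\bf (P1)}, $Q^+(f,f)\le C\|f\|_\infty\rho$ with $\rho=\int f\,dv$. Hence
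\[
T_*<\infty\quad\Longrightarrow\quad\int_0^{T_*}\|\rho_t\|_\infty\,dt=\infty .
\]
In particular $T_*=\infty$ for all spatially homogeneous data. By continuous dependence, for every $T$ we have $T_*>T$ on a neighborhood of these data in the supremum norm.

\subsection{Main result}

\begin{theorem}\label{thm}
Assume {\bf (H1)}--{\bf (H3)}. Let $f_0$ be a continuous probability density on $\T^d\times\VV$, and let $f$ be the solution to \eqref{bol} on $[0,T_*)$. Let the initial states $(X^i_0,V^i_0)$ be independent with law $f_0$, and let $F^{N}_k(t)$ be the law at time $t$ of the first $k$ agents of the system \eqref{sys}. Then, in the limit \eqref{BG},
\[
\sup_{0\le t\le T}\big\|F^N_k(t)-f_t^{\otimes k}\big\|_{TV}\longrightarrow0\qquad\text{for every }k\ge1\text{ and every }T<T_* .
\]
\end{theorem}

The case $k=2$ implies, as usual \cite{Szn}, that the empirical measure $\mu^N_t$ satisfies $\sup_{t\le T}\E[\mathcal W_1(\mu^N_t,f_t)]\to0$, where $\mathcal W_1$ is the $1$-Wasserstein distance.

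\begin{remark}
The reaction time plays the role of the time step in the Vicsek model, and it does not appear in the limit equation. The proof does need $\delta>0$ and bounded speeds, so it does not cover hard spheres, elastic or inelastic. It gives no rate of convergence. The scaling differs from that of \cite{CCHS,CS}, and Theorem \ref{thm} does not contain their results.
\end{remark}

From now on $T<T_*$ is fixed and all times lie in $[0,T]$. As $T$ is arbitrary, it suffices to prove the convergence on $[0,T']$ for $T'<T$.

\section{Collision diagrams}\label{sec:diag}

We first list all the motions an agent could have, depending on which of the other agents are present.

\begin{definition}
A \emph{segment} is a line together with a birth time, an owner and a set of agents called its ancestry. The \emph{size} of a segment is the cardinality of its ancestry. Segments are generated as follows.
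\begin{itemize}
\item Each agent $i$ owns an \emph{initial segment}. This is its free trajectory, born at time $0$, with ancestry $\{i\}$.
\item Suppose that two segments meet at a time $t$, not before their births, and that at least one of them is triggered. Suppose also that neither is a child of a collision which triggers the other. This meeting is a \emph{collision}, and the two segments are \emph{incoming}.
\item If the two ancestries are disjoint, each triggered segment has a \emph{child} with the same owner. The child starts from the position of that segment at time $t+h$, with the velocity \eqref{sys}. Its ancestry is the union of the two ancestries.
\end{itemize}
\end{definition}

Every segment continues along its line up to time $T$, whatever collisions it takes part in. It depends only on the initial states of its ancestry.

Join each collision to its incoming segments and to its children. A \emph{diagram} is a finite connected set of segments and collisions which contains the incoming segments of each of its collisions, and the birth collision of each of its non-initial segments. Its agents are the owners of its initial segments. The \emph{history} of a segment is the smallest diagram containing it, and it is a tree. A diagram is \emph{clean} if it is a tree and its collision times differ pairwise by more than $h$.

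We also use diagrams \emph{attached} to a finite family $\LL$ of prescribed lines. These lines are treated as the initial segments of fictitious agents, which are not counted in sizes or in the number of agents. Collisions between two of them are disregarded. They are merged into a single root vertex when we speak of connectedness or of trees. We call $\LL$ \emph{regular} if its lines have fixed velocities in $\VV_0$ and converge to pairwise distinct lines as $\e\to0$.

\subsection{Counting trees}
Root a tree diagram at one of its segments. Its \emph{shape} records the graph, the role of each segment in each collision, and the order of the collisions along each segment. Shapes are plane trees with finitely many labels, so there are at most $C^k$ shapes with $k$ agents. Each has $k-1$ collisions and orders its agents canonically.

The \emph{parameters} of the diagram are the root line $z$ and, for each collision $e$, its time $t_e$ and its data $(v,v_*,\xi)$. Let $w_e$ be the velocity of the segment through which $e$ is reached from the root. We put on the parameters the measure
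\begin{equation}\label{dm}
dm=dz\prod_e dt_e\,d\Lambda_\pm(w_e),
\end{equation}
with the sign $-$ if that segment is incoming at $e$ and $+$ if it is a child. The times are restricted to the order prescribed by the shape. The parameters and $\e$ determine a diagram $\DD^\e$. Its velocities do not depend on $\e$. Its lines converge to those of a \emph{limit diagram}, in which the lines of each collision pass through one point at time $t_e$.

\begin{lemma}\label{count}
Fix a shape with $k$ agents, and write $S(\DD)$ for the set of agents of $\DD$. For every nonnegative $H$,
\[
\E\sum_{\DD\text{ of this shape}}H\big(\DD,\omega\setminus S(\DD)\big)=(N)_k\,\e^{(d-1)(k-1)}\int\prod_{i=1}^kf_0(z_i^\e)\;\E\,H(\DD^\e,\omega')\,dm .
\]
Here $z_i^\e$ are the initial states in $\DD^\e$, and $\omega'$ consists of $N-k$ independent agents. The integrand is zero if a collision precedes the birth of one of its incoming segments. For trees attached to $\LL$ the same formula holds without $dz$ and with $\e^{(d-1)k}$.
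\end{lemma}

\begin{proof}
By exchangeability we integrate over the initial states of $k$ given agents. Fix their velocities and take the collisions in chronological order. Since the diagram is a tree, each collision joins two different groups. Each group is determined up to a translation by the earlier parameters. We replace their relative translation by $(t_e,\xi)$, with Jacobian $\e^{d-1}((v-v_*)\cdot\xi)_+$. One global translation remains, which we fix by the position of the root. Finally, at each birth collision on the way from the root to an initial segment, we disintegrate $\Lambda$ along the velocity of the child. This gives \eqref{dm}.
\end{proof}

By {\bf (P1)}, the expected number of trees with at most $k$ agents attached to $\LL$, having at least $m$ collisions in a given time interval of length $s\le1$, is at most
\begin{equation}\label{crude}
C^{k+|\LL|}s^m .
\end{equation}

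\subsection{Absence of loops}

\begin{lemma}\label{generic}
Consider a tree attached to a regular family, or one or several trees with a common root line whose velocity is in $\VV_0$. Add the children of all their collisions. For almost all parameters, the resulting lines form a regular family. Moreover, for small $\e$ they have no collisions other than the given ones and those between two prescribed lines.
\end{lemma}

\begin{proof}
Generate the limit lines from the root outwards, as in \eqref{dm}. Suppose the lines generated so far are distinct, and let the next collision take place on a line $P$ at time $t_e$. Let $P'\ne P$ be an earlier line. For a.e.\ $t_e$ we have $P(t_e)\ne P'(t_e)$. A new line through $P(t_e)$ then intersects $P'$ only if its velocity belongs to a countable union of straight lines. This is a null event by {\bf (H1)} and {\bf (P1)}. By {\bf (P2)}, two lines of the same collision are distinct and intersect only at time $t_e$. The new velocities belong to $\VV_0$ almost everywhere.

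For small $\e$, an additional collision could therefore only involve two lines of one collision, at a time close to $t_e$. The incoming pair meets only once near $t_e$, and the outgoing pair does not meet by {\bf (H3)}. The remaining pairs are excluded by the definition of a collision.
\end{proof}

\begin{lemma}\label{clean}
Fix $k$. The probability that a given agent belongs to a diagram with at most $k$ agents which is not clean tends to $0$. The same holds for diagrams attached to a regular family.
\end{lemma}

\begin{proof}
Trees with two collisions within time $h$ have expected number $O(h)$. Suppose that $\DD$ is not a tree. Let $\DD'\subset\DD$ be a maximal tree diagram containing the root, which is the initial segment of the given agent or the prescribed family. It contains every child in $\DD$ of its collisions. Let $e$ be the earliest collision of $\DD\setminus\DD'$ with an incoming segment in $\DD'$, and let $b$ be the other incoming segment.

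Suppose $b\notin\DD'$. Its history is then disjoint from $\DD'$, since otherwise it would contain an earlier collision of the same kind. Adding this history and $e$ contradicts maximality. Thus $e$ is an additional collision between two segments of the tree $\DD'$. The expected number of such trees tends to $0$ by Lemmas \ref{count} and \ref{generic} and dominated convergence.
\end{proof}

\section{The truncated system}\label{sec:trunc}

Fix an integer $n$. In the truncated system $\M(\omega)$ each agent \emph{occupies} one of its segments, starting with the initial one, until it is deleted. Suppose that an agent occupying $a$ is triggered at time $t$ by an occupied segment $b$. The trigger is \emph{regular} if it is the only trigger of this agent in $(t-h,t]$, the ancestries of $a$ and $b$ are disjoint, and their sizes add up to at most $n$. The agent then moves to the child of $a$ at time $t+h$. Otherwise the agent has a \emph{fault} at time $t$ and is deleted at time $t+h$.

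Every trigger in $\M$ is a collision in the sense of Section \ref{sec:diag}. Indeed, when a child is occupied, every segment triggered at its birth collision has already been left.

\subsection{The truncated kinetic equation}
Let $g_1,\dots,g_n\ge0$ and $g=\sum_{j\le n}g_j$ solve
\begin{equation}\label{gj}
(\partial_t+v\cdot\nabla_x+\nu[g])\,g_j=\sum_{i=1}^{j-1}Q^+(g_i,g_{j-i}),\qquad g_j|_{t=0}=\mb_{j=1}f_0 .
\end{equation}
The solution is global, because the triangular structure bounds each $g_j$ a priori.

\begin{lemma}\label{lem:g}
There are $\theta>1$ and $C$ such that, for all large $n$ and on $[0,T]$,
\[
\sum_{j\le n}\theta^jg_j\le C,\qquad\|g-f\|_\infty\le C\theta^{-n}.
\]
\end{lemma}

\begin{proof}
Work on an interval on which $\|g-f\|_\infty\le1$, and put $u=\sum_{j\le n}(\theta^j-1)g_j$. Then
\[
(\partial_t+v\cdot\nabla_x)u\le Q^+(g+u,g+u)-Q^+(g,g)\le C(1+\|u\|_\infty)\|u\|_\infty ,
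\]
and $u|_{t=0}=(\theta-1)f_0$. So $u\le1$ if $\theta$ is close enough to $1$, independently of $n$. The function $g$ solves \eqref{bol} up to the error
\[
\sum_{i+j>n}Q^+(g_i,g_j)\le\theta^{-n}Q^+(g+u,g+u)\le C\theta^{-n}.
\]
Gronwall's inequality gives $\|g-f\|_\infty\le C\theta^{-n}$. For large $n$, a continuity argument extends both bounds to $[0,T]$.
\end{proof}

Let $\Gamma$ be a finite family of lines $\ell$, each with a time interval $I_\ell$. Put
\[
p(\Gamma)=\exp\Big(-\sum_\ell\int_{I_\ell}\nu[g](s,\ell(s),\dot\ell)\,ds\Big).
\]
If $\HH$ is the history of a segment $b$, let $\Gamma(\HH,t)$ consist of the segments of $\HH$. Each is taken from its birth to its collision, and $b$ is taken from its birth to time $t$. Iterating Duhamel's formula in \eqref{gj} gives, for $z=(x,v)$,
\begin{equation}\label{wild}
g_j(t,x+tv,v)=\sum\int\prod_{i=1}^jf_0(z_i)\;p\big(\Gamma(\HH,t)\big)\,\frac{dm}{dz}.
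\end{equation}
The sum is over the shapes of histories with $j$ agents, and the integral is over limit histories with root $z$ born before $t$.

\subsection{Stability under the addition of agents}
Compare two configurations which differ by a set $S$ of agents. An agent is \emph{affected at time $t$} if it belongs to $S$, or if its lists of triggers on $[0,t]$ differ in the two truncated systems. A trigger is recorded with its time and the triggering segment. An agent which is not affected at time $t$ has the same faults on $[0,t]$, and occupies the same segments on $[0,t+h]$, in both systems.

\begin{lemma}\label{stab}
Let $\LL$ be a regular family, and let $S$ be a deterministic set of additional agents. Suppose that the lines of all the segments generated by $S$ alone belong to $\LL$. With probability tending to $1$, the following holds for all $R\subset S$. The collisions between a line of $\LL$ and an occupied segment outside $\LL$ are the same in $\M(\omega\cup R)$ and in $\M(\omega)$.
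\end{lemma}

\begin{proof}
Treat the lines of $\LL$ as fictitious agents. Every segment of $\omega\cup S$ is then a line of $\LL$ or a segment of this enlarged configuration. Call the fictitious agents \emph{tainted}. Go through the collisions between segments of size at most $n$ in chronological order. Select a collision if one of its incoming segments has a tainted owner, and then taint the other owner. The first $m$ selected collisions, with the histories of their incoming segments, form a diagram attached to $\LL$ with at most $2nm$ agents.

We claim that the number of selected collisions is tight. Suppose that there are at most $m_0$ of them before time $t_0$, and at least $m$ in $[t_0,t_0+s]$. By Lemma \ref{clean} and \eqref{crude}, this has probability at most
\[
C^{2n(m_0+m)+|\LL|}s^m+o(1).
\]
If $C^{2n}s<1$, the first term tends to $0$ as $m\to\infty$. Induction over time intervals of this length proves the claim.

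By Lemma \ref{clean}, the selected collisions and their histories thus form a clean diagram with probability tending to $1$. On this event no line of $\LL$ collides with a segment outside $\LL$, of size at most $n$, whose owner is already tainted. Such a collision would close a loop.

Finally, an agent of $\omega$ which is affected by the addition of $R$ is tainted by that time. Indeed, its first differing trigger comes from an agent of $R$ or from an agent affected earlier, so it is selected by induction. The segments which collide with $\LL$ therefore have owners which were not affected before. They are occupied in both systems or in neither.
\end{proof}

\subsection{Propagation of chaos for the truncated system}
We say that $\Gamma$ is \emph{free} if no occupied segment of $\M(\omega)$ triggers a line $\ell\in\Gamma$ during $I_\ell$. Let $p_N(\Gamma)$ be the probability of this event.

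\begin{lemma}\label{void}
Let the lines of $\Gamma_N$ form a regular family, and let the intervals converge, with limit $\Gamma$. Then $p_N(\Gamma_N)\to p(\Gamma)$.
\end{lemma}

\begin{proof}
By \eqref{crude}, changing the intervals by a total length $s$ changes $p_N$ by at most $C_ns$. Write $\Gamma|_t$ for the family with intervals cut at time $t$.

$\diamond$ {\bf Step A: Occupation of a segment.-} Let $\HH$ be a history with $j\le n$ agents, forming a set $S$. Suppose that its root $b$ triggers a line of $\Gamma_N$ at time $s$, and that its parameters are as in Lemma \ref{generic}. Add $S$ to a configuration $\omega'$ of $N-j$ independent agents.

Up to an event of probability $o(1)$, the segment $b$ is occupied at time $s$ exactly when the pieces in $\Gamma(\HH,s)$ receive no triggers other than those of $\HH$. This follows by induction along $\HH$, since intervals of length $h$ can be neglected. By Lemma \ref{generic}, the segments generated by $S$ give no additional triggers to these pieces or to $\Gamma_N$. By Lemma \ref{stab}, the other triggers can be read in $\M(\omega')$. Hence the probability that $b$ is occupied and gives the first trigger of $\Gamma_N$ is
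\[
p_{N-j}\big(\Gamma_N|_s\cup\Gamma(\HH,s)\big)+o(1).
\]

$\diamond$ {\bf Step B: A closed hierarchy.-} Decompose according to the first trigger; ties are negligible by Lemma \ref{clean}. Lemma \ref{count} gives, for $t_0<t$,
\[
p_N(\Gamma_N|_{t_0})-p_N(\Gamma_N|_t)=\sum\int\prod f_0\;p_{N-j}\big(\Gamma_N|_s\cup\Gamma(\HH,s)\big)\,dm+o(1).
\]
The sum and the integral are over histories whose root triggers some $\ell\in\Gamma_N$ at a time $s\in I_\ell\cap(t_0,t]$. Since $p$ is multiplicative, \eqref{wild} shows that $p$ satisfies the limiting identity exactly.

Let $d_k(t)$ be the supremum of $\limsup|p_N(\Gamma_N)-p(\Gamma)|$ over all sequences \eqref{BG} and all families as in the statement with at most $k$ lines and with limit intervals in $[0,t]$. A history has at most $2n$ segments. By the continuity of $f_0$ and Fatou's lemma,
\[
d_k(t)\le d_k(t_0)+C_nk\int_{t_0}^td_{k+2n}(s)\,ds,\qquad d_k(0)=0,\qquad d_k\le1 .
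\]
If $d_k(t_0)=0$ for all $k$, then iterating $m$ times yields
\[
d_k(t)\le\frac{(C_n(t-t_0))^m}{m!}\prod_{i<m}(k+2ni).
\]
This tends to $0$ as $m\to\infty$ when $2nC_n(t-t_0)<1$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proposition}\label{prop:M}
Let $F^{N,n}_k(t)$ be the law of the first $k$ agents of $\M(\omega)$ at time $t$, deleted agents being sent to a cemetery state. For large $n$,
\[
\limsup\ \sup_{t\le T}\big\|F_k^{N,n}(t)-f_t^{\otimes k}\big\|_{TV}\le C_k\theta^{-n}.
\]
In particular, a given agent has a fault before time $T-h$ with probability at most $C\theta^{-n}+o(1)$.
\end{proposition}

\begin{proof}
Let $t_N\to t$, and describe each state by its line. Keep only the event that the $k$ agents occupy segments with disjoint ancestries. The change of variables of Lemma \ref{count}, applied to each of the $k$ histories, gives the density of this part of the law at $(z_1,\dots,z_k)$. Almost every $k$-tuple of lines is non-intersecting. For such a tuple, the argument of Step A above, Lemma \ref{void} and \eqref{wild} show that the density converges boundedly to $\prod_ig(t,x_i+tv_i,v_i)$.

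Up to $o(1)$, the probability measure $F^{N,n}_k(t_N)$ therefore dominates $g_{t_N}^{\otimes k}$. By Lemma \ref{lem:g}, the latter is within $C_k\theta^{-n}$ of the probability measure $f_{t_N}^{\otimes k}$.
\end{proof}

\section{Propagation of errors}\label{sec:err}

This section is deterministic. Let $\Phi(\omega)$ denote the true dynamics \eqref{sys}. Each agent has two \emph{traces}: its trajectory in $\Phi(\omega)$, and its trajectory in $\M(\omega)$ up to deletion. Both are $V_m$-Lipschitz.

\begin{definition}
The \emph{exposure time} $\sigma_i=\sigma_i(\omega)$ is the first time $t$ at which agent $i$ has a fault, or at which its position in $\M(\omega)$ is within distance $\e$ of a trace of an agent $j$ with $\sigma_j\le t-h$. It is $+\infty$ if there is no such time. An agent and its two traces are \emph{infected} at times $t\ge\sigma_i+h$.
\end{definition}

This is a recursive definition, in time steps of length $h$.

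\begin{lemma}\label{agree}
Agent $i$ has the same position and velocity in $\Phi(\omega)$ and $\M(\omega)$ on $[0,\sigma_i+h)$.
\end{lemma}

\begin{proof}
Argue by induction in time steps of length $h$. Before $\sigma_i$, every agent within distance $\e$ of $i$ in either dynamics is uninfected, so it has the same state in both. Thus $i$ receives the same triggers in both, and they are regular.
\end{proof}

In the rest of this section we compare two systems, with configurations $\omega$ and $\omega\setminus S$.

\begin{lemma}\label{chain}
Suppose that an agent is affected at time $t$, and that it occupies the segment $s$ at that time in one of the two truncated systems. Then there is a \emph{chain} of segments and collisions
\[
s_0,\ e_1,\ s_1,\ \dots,\ e_m,\ s_m=s
\]
with the following properties.
\begin{itemize}
\item[(i)] $s_0$ is the initial segment of an agent of $S$.
\item[(ii)] $s_{q-1}$ is incoming at $e_q$, and $s_q$ is the other incoming segment or a child of $e_q$.
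\item[(iii)] Each incoming segment of $e_q$ is occupied at time $t_{e_q}$ in one of the two systems.
\item[(iv)] $e_{q+1}\ne e_q$ and $t_{e_{q+1}}>t_{e_q}-h$.
\end{itemize}
\end{lemma}

\begin{proof}
We also prove that the last collision, if there is one, is either the birth of $s$ or takes place when the agent is first affected. For an agent of $S$, follow the segments it has occupied.

Otherwise let $t'\le t$ be the first time at which the agent is affected. It then occupies the same segment $a$ in both systems. It is triggered by a segment $b$ which is occupied in only one of them, so the owner of $b$ is affected at time $t'-h$. By induction on $t'$ there is a chain ending at $b$, whose last collision takes place no later than $t'-h$.

Append the collision $e$ of $a$ and $b$, then $a$, and then the births which lead from $a$ to $s$. If the first of these births is $e$ itself, pass directly from $e$ to the child. In any case this first birth collision takes place after $t'-h$, because $a$ is occupied at time $t'$.
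\end{proof}

A \emph{contact} is an agent $k$, together with one of the two systems, such that $k$ has a finite exposure time $\sigma$ in that system and is affected at some time before $\sigma+h$. Its \emph{point} is $(\sigma,X^k_\sigma)$. Put $c=V_m+1/\delta$.

\begin{lemma}\label{cone}
Suppose that, in one of the two systems, a trace is infected and located at $y$ at time $t$. Then either the same is true in the other system, or there is a contact whose point $(\sigma,x)$ satisfies
\[
\sigma\le t-h,\qquad|x-y|\le c\,(t-\sigma).
\]
\end{lemma}

\begin{proof}
Assume that there is no such contact, and let $\mathcal C=\{(s,x):s\le t,\ |x-y|\le c(t-s)\}$. We prove the following by induction on $s$, in steps of length $h$. If a trace is infected and lies in $\mathcal C$ at time $s$ in one system, then in the other system it has the same exposure time and the same states on $[0,s]$. For a trace of $\M$, the state includes the occupied segment.

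Let $\gamma$ be such a trace, belonging to an agent $j$ with exposure time $\sigma\le s-h$. The past of $\gamma$ lies in $\mathcal C$. By the choice of $c$, so does every point within distance $\e$ of $\gamma$ at a time not later than $s-h$. Since $j$ is not a contact, it is not affected before $\sigma+h$. The earlier of its two exposure times is caused either by a fault, which is then common to both systems, or by an infected trace in $\mathcal C$, which is common to both by induction. So the two exposure times coincide.

Suppose that the triggers of $\gamma$ first differ at a time $s'\le s-h$. Then in one system, say $\omega^*$, the trace $\gamma$ is triggered at time $s'$ by an agent $i$ which is absent from the other system or has a different state there. By induction, $i$ is not infected at time $s'$ in $\omega^*$. By Lemma \ref{agree}, its states in $\Phi(\omega^*)$ and $\M(\omega^*)$ agree.

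Suppose that $i$ occupied the same segment at time $s'$ in both truncated systems. By induction it would be uninfected in both, and it would give the same trigger in both. Hence it does not, and $i$ is affected at time $s'-h$. There are now two cases.

If $s'<\sigma+h$, then by Lemma \ref{agree} the agent $i$ triggers $j$ in $\M(\omega^*)$, from a segment which is not occupied in the other system. So $j$ is affected before $\sigma+h$, a contradiction.

If $s'\ge\sigma+h$, then $\gamma$ is infected at time $s'$. So $i$ is exposed in $\omega^*$ at a time in $(s'-h,s']$. It is then a contact with its point in $\mathcal C$, again a contradiction.

Thus $\gamma$ has the same triggers on $[0,s-h]$ in both systems, and hence the same states on $[0,s]$.
\end{proof}

\section{Propagation of chaos: Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Two counting estimates}
A tree diagram with a set of \emph{marked} segments, one of which is its root, is \emph{admissible} if the following conditions hold.
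\begin{itemize}
\item[\bf (A1)] Every segment has size at most $n$, and is marked or incoming at some collision.
\item[\bf (A2)] At every collision, one of the incoming segments or children is marked or is incoming at a later collision.
\item[\bf (A3)] If $a$ is incoming at $e$, then the component of $\DD\setminus\{a\}$ containing $e$ contains a marked segment.
\end{itemize}
Fix a time $t_0$ and a ball $B\subset\T^d$. For a line $z$, let $\mb_B(z)$ indicate that $z(t_0)\in B$. Let $\Gamma(\DD)$ consist of the non-root segments of $\DD$ which are incoming at some collision, each taken from its birth to its first collision. Define
\begin{equation}\label{G}
G_{B,k}(z)=\sum\int\prod_{i=1}^kf_0(z_i)\;p\big(\Gamma(\DD)\big)\prod_{a\text{ marked},\ a\ne\text{root}}\mb_B(a)\,\frac{dm}{dz}.
\end{equation}
The sum and the integral are over admissible limit diagrams with $k$ agents and root line $z$.

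\begin{lemma}\label{weight}
There are $r_0>0$ and $C$, independent of $t_0$ and of all large $n$, such that $G_{B,k}\le C\theta^{-k}$ for all $k$ and all balls $B$ of radius at most $r_0$.
\end{lemma}

Call a set of agents \emph{linked} if it is the set of agents of some diagram, not necessarily a tree.

\begin{lemma}\label{linked}
A given set of $k$ agents is linked with probability at most $C_k\e^{(d-1)(k-1)}$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app}.

\subsection{The fraction of exposed agents}
Let $\Delta_n(t)$ be the supremum of $\limsup\PP(\sigma_1\le t)$ over all sequences \eqref{BG}.

\begin{proposition}\label{prop:key}
There is $\tau_0>0$ with the following property. If $0<\tau\le\tau_0$ and $t_0+\tau<T$, then for every integer $J\ge1$ and all large $n$,
\begin{equation}\label{key}
\Delta_n(t_0+\tau)\le2\Delta_n(t_0)+C_J\big(\Delta_n(t_0)+\theta^{-n}\big)^{1/2}+C\tau^{-d}\sum_{k>J}k\,\theta^{-k}.
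\end{equation}
The constants do not depend on $n$.
\end{proposition}

\begin{proof}
$\diamond$ {\bf Step A: The recursion.-} Let $l$ be an agent with $\sigma_l(\omega)\in(t_0,t_0+\tau]$. We construct a growing marked diagram $\DD$, whose set of agents is denoted by $S$. At each stage we also have:
\begin{itemize}
\item a configuration $\omega^*$ with $\omega\setminus S\subset\omega^*\subset\omega$;
\item a current agent $k\in S$, present in $\omega^*$, with exposure time $\sigma=\sigma_k(\omega^*)$;
\item a marked segment, the root, occupied by $k$ in $\M(\omega^*)$ at some time in $[\sigma,\sigma+h)$.
\end{itemize}
Initially $\omega^*=\omega$ and $k=l$, and $\DD$ is the history of the segment occupied by $l$ at time $\sigma_l$.

If $\sigma\le t_0$, or if $k$ has a fault at time $\sigma$ in $\M(\omega^*)$, we stop with outcome {\bf (a)}. Otherwise $k$ is within distance $\e$ of an infected trace of $\omega^*$ at time $\sigma$. If this trace is infected and at the same place at that time in $\omega\setminus S$, we stop with outcome {\bf (b)}.

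In the remaining case, apply Lemma \ref{cone} to $\omega^*$ and $\omega\setminus S$. It gives a contact with exposure time $\sigma'\le\sigma-h$. This agent is affected at some time in $[\sigma',\sigma'+h)$, and it is not yet deleted at that time in the system of the contact. Lemma \ref{chain} gives a chain from an initial segment of $\DD$ to the segment it then occupies. We add this chain to $\DD$ one collision $e_q$ at a time, together with $s_q$ and the histories of the incoming segments. When the chain is complete, we mark its last segment and make it the root. The contact gives the new current agent and the new $\omega^*$, and we repeat.

At the start, and after each added collision, we make two checks. If $\DD$ is not clean, we stop with outcome {\bf (c)}. Otherwise, if $|S|>J$, we mark the last segment reached, make it the root, and stop with outcome {\bf (d)}.

The construction ends, because $\sigma$ decreases by at least $h$ at each stage. We always have $l\in S$ and $|S|\le J+n$. In outcomes {\bf (a)} and {\bf (b)} we have $|S|\le J$.

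$\diamond$ {\bf Step B: Properties of the diagram.-} Consider outcomes {\bf (b)} and {\bf (d)}. We first check that $\DD$ is admissible. Condition {\bf (A1)} holds by construction. Since $\DD$ is clean, the times increase along each chain by Lemma \ref{chain}(iv). Each chain ends at a mark. Each collision of an added history has a child which is marked or incoming at a later collision. This gives {\bf (A2)}.

Condition {\bf (A3)} persists for old collisions when the diagram grows. A chain does not backtrack, so it is a simple path in the tree. Let $e_q$ be a new collision of the chain, and let $a$ be incoming at $e_q$. If $a\ne s_q$, the rest of the chain leads from $e_q$ to the new mark and avoids $a$. If $a=s_q$, then $a$ is not in the old diagram, since otherwise the path from $s_0$ to $a$, which contains $e_q$, would lie in it. So the beginning of the chain leads from $e_q$ to the old diagram and its marks, avoiding $a$. For a collision of an added history, pass through its child. That child is marked or incoming at a later collision, and we conclude by downward induction in time.

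Next, by Lemma \ref{chain}(iii) and the definition of a history:
\begin{equation}\label{occ}
\text{each incoming segment of }e\in\DD\text{ is occupied at time }t_e\text{ in }\M(\omega\setminus R)\text{ for some }R\subset S.
\end{equation}

Finally, by Lemma \ref{cone} and $\e=h/\delta$, two successive exposure points are at distance at most $(c+1/\delta)(\sigma-\sigma')$. Put $r=(2V_m+2/\delta+1)\tau$. For small $\e$, all marked lines are at time $t_0$ within distance $r$ of $X^l_{\sigma_l}$, except possibly the root in outcome {\bf (d)}.

Choose a family of $O(\tau^{-d})$ balls $B$ of radius $4r$, with overlap bounded by a constant depending only on $d$, such that every ball of radius $2r$ lies in one of them. We take $\tau_0$ so small that $4r\le r_0$. For small $\e$, the limit lines of the marked segments just described then lie in a single ball $B$ at time $t_0$.

$\diamond$ {\bf Step C: Averaging over the diagrams.-} Let $\omega'$ consist of $N-k$ independent agents. Define $G^{\omega'}_{B,k}(z)$ by \eqref{G} with two changes. The density $f_0$ is evaluated on $\DD^\e$. The factor $p(\Gamma(\DD))$ is replaced by the indicator that $\Gamma(\DD^\e)$, with each interval shortened by $h$ at its right end, is free in $\M(\omega')$.

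For a.e.\ $z$, Lemmas \ref{generic} and \ref{void} give $\E\,G^{\omega'}_{B,k}(z)\to G_{B,k}(z)$. They also apply to the union of two diagrams with the same root $z$, because the root does not belong to $\Gamma(\DD)$. Since $p$ is multiplicative, we get $\E\,G^{\omega'}_{B,k}(z)^2\to G_{B,k}(z)^2$. All these quantities are bounded for fixed $k$. Therefore
\begin{equation}\label{self}
\E\int\big|G^{\omega'}_{B,k}(z)-G_{B,k}(z)\big|\,dz\longrightarrow0 .
\end{equation}

A segment which is occupied at the time of its first collision has received no trigger up to $h$ before that time. Hence, by Lemmas \ref{generic} and \ref{stab}, for a.e.\ parameters property \eqref{occ} implies the above indicator with $\omega'=\omega\setminus S$, up to an event of probability $o(1)$. There are finitely many shapes, so these errors remain $o(1)$ after integration.

$\diamond$ {\bf Step D: Estimates of the four outcomes.-} Let $P_a,\dots,P_d$ be the expected fractions of agents $l$ with each outcome. Lemma \ref{clean} gives $P_c=o(1)$.

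$\bullet$ Estimate of $P_d$: A diagram with $k$ agents arises from at most $k$ agents $l$. By Lemma \ref{count}, Step C and Lemma \ref{weight},
\[
P_d\le\sum_B\sum_{J<k\le J+n}k\int G_{B,k}\,dz+o(1)\le C\tau^{-d}\sum_{k>J}k\,\theta^{-k}+o(1).
\]

$\bullet$ Estimate of $P_b$: Let $U(\omega')$ be the set of lines which, at some time in $[t_0,t_0+\tau]$, pass within distance $(1+2V_m\delta)\e$ of an infected trace of $\omega'$. In outcome {\bf (b)} the root belongs to $U(\omega\setminus S)$. For a fixed velocity, one trace contributes a tube of radius $C\e$ around a curve of length at most $2V_m\tau$. So the measure of $U(\omega')$ satisfies
\[
|U(\omega')|\le C\e^{d-1}(\tau+\e)\,\#\{i:\sigma_i(\omega')\le t_0+\tau\}.
\]
Lemma \ref{count}, Step C and Lemma \ref{weight} now give
\begin{align*}
P_b&\le\sum_B\sum_{k\le J}k\,\E\int_{U(\omega')}\mb_B(z)\,G^{\omega'}_{B,k}(z)\,dz+o(1)\\
&\le C\sum_{k\le J}k\,\theta^{-k}\,\E|U(\omega')|+o(1)\le C_1\tau\,\Delta_n(t_0+\tau)+o(1).
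\end{align*}
The dependence between $U(\omega')$ and $G^{\omega'}_{B,k}$ is harmless because of \eqref{self}. The constant $C_1$ is independent of $n$, $J$ and $\tau$.

$\bullet$ Estimate of $P_a$: Let $\mathcal B(\omega')$ be the set of agents which, in the configuration $\omega'$, are exposed by time $t_0$ or have a fault by time $t_0+\tau$. By Proposition \ref{prop:M},
\[
\PP\big(1\in\mathcal B(\omega')\big)\le\Delta_n(t_0)+C\theta^{-n}+o(1).
\]
In outcome {\bf (a)} there are a linked set $S\ni l$ with $|S|\le J$, a subset $R\subset S$, and an agent of $S\setminus R$ which belongs to $\mathcal B(\omega\setminus R)$. Integrating over the $j=|R|$ removed agents, we find
\[
P_a\le J\sum_{j<J}\E\big[\mb_{1\in\mathcal B(\omega')}W_j\big].
\]
Here $\omega'$ has $N-j$ agents and
\[
W_j=N^j\int\#\big\{S\text{ linked}:\ R\cup\{1\}\subset S\subset\omega'\cup R,\ |S|\le J\big\}\,f_0^{\otimes j}(dR).
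\]
The union of two linked sets containing agent $1$ is linked. Hence Lemma \ref{linked} gives $\E W_j^2\le C_J$, with no dependence on $n$. By the Cauchy--Schwarz inequality,
\[
P_a\le C_J\big(\Delta_n(t_0)+\theta^{-n}\big)^{1/2}+o(1).
\]

We have $\PP(\sigma_1\le t_0+\tau)=\PP(\sigma_1\le t_0)+P_a+P_b+P_c+P_d$. Decrease $\tau_0$ so that $C_1\tau_0\le1/2$. Taking the supremum of the upper limits and absorbing $P_b$ proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $T'<T$, and divide $[0,T']$ into equal intervals of length $\tau\le\tau_0$. We have $\Delta_n(0)=0$. Suppose that $\Delta_n(t_0)\to0$ as $n\to\infty$. Letting $n\to\infty$ and then $J\to\infty$ in \eqref{key} shows that $\Delta_n(t_0+\tau)\to0$. After finitely many steps we obtain $\Delta_n(T')\to0$.

By Lemma \ref{agree}, the first $k$ agents follow the same trajectories in $\Phi(\omega)$ and $\M(\omega)$ up to time $T'$, unless one of them is exposed by then. Proposition \ref{prop:M} therefore gives
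\[
\limsup\ \sup_{t\le T'}\big\|F^N_k(t)-f_t^{\otimes k}\big\|_{TV}\le2k\,\Delta_n(T')+C_k\theta^{-n}.
\]
The left-hand side does not depend on $n$, and we let $n\to\infty$.
\end{proof}

\appendix

\section{Counting estimates: Proofs of Lemmas \ref{weight} and \ref{linked}}\label{app}

\begin{proof}[Proof of Lemma \ref{weight}]
We give each agent an additional factor $\theta$ and bound $\sum_k\theta^kG_{B,k}$.

$\diamond$ {\bf Step A: Recursive inequalities.-} Explore an admissible diagram from its root, and let $a$ be a segment reached through a collision at time $t$. The \emph{future} of $a$ consists of its mark, if any, and of the branches hanging from its collisions after $t$. If $a$ is incoming at time $t$, it also has a \emph{past}. This consists of its birth, with everything hanging from it, and of the branches hanging from its collisions before $t$. A past is \emph{plain} if it reduces to the history of $a$, with no mark on the other segments.

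Let $A(t,x,v)$ be the total weight of the nonempty futures of a segment with state $(x,v)$ at time $t$. Let $F=F^0+F^1$ be the total weight of its pasts, where $F^0$ is the contribution of the plain ones. The factor which $a$ contributes to $p(\Gamma(\DD))$ is included in its past. For a segment reached as a child, we bound that factor by $1$. By {\bf (A1)}, \eqref{wild} and Lemma \ref{lem:g},
\[
F^0=\sum_{j\le n}\theta^jg_j\le C .
\]

Below, stars and primes indicate the velocity at which a function is evaluated, and the factor of a child is omitted when that child does not exist. Along a line with velocity $w$, put
\begin{align*}
\lambda&=\int\Big[F_*(1+A_*)(1+A')(1+A'_*)-F^0_*\Big]\,d\Lambda_-(w),\\
\hat\lambda&=\int F_*\Big[(1+A_*)(1+A')(1+A'_*)-1\Big]\,d\Lambda_-(w),\\
\beta&=\int\Big[FF_*(1+A)(1+A_*)(1+A'_*)-F^0F^0_*\Big]\,d\Lambda_+(w).
\end{align*}
By {\bf (A1)}, a child is either absent from the diagram or has a nonempty future. By {\bf (A3)}, a branch hanging from a collision on the line is not just a plain past of the partner. So $\lambda$ bounds the weight of such branches per unit time. By {\bf (A2)}, the last collision in the future of an unmarked segment has another segment with a nonempty future. Its weight is thus bounded by $\hat\lambda$. Finally, $\beta$ bounds the weight of the births which are not plain.

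Decompose a future, or a past which is not plain, according to its last collision. With all time integrals taken along the line, we obtain
\begin{equation}\label{rec}
A(t)\le\Big(\mb_B+\int_t^T\hat\lambda\Big)\exp\int_0^T\lambda,\qquad F^1(t)\le\int_0^t(\lambda F+\beta).
\end{equation}
For the root we obtain in the same way
\begin{equation}\label{root}
\sum_k\theta^kG_{B,k}\le\Big(\theta\|f_0\|_\infty+\int_0^T\big(\beta+Q^+(F^0,F^0)\big)\Big)\exp\int_0^T\lambda .
\end{equation}

$\diamond$ {\bf Step B: Smallness of the marks.-} Let $B$ have radius at most $r_0\le1$. A line issued from a given point at time $s$ lies in $B$ at time $t_0$ only if its velocity belongs to a bounded number of balls of radius $r_0/|s-t_0|$. By {\bf (H1)} the measure $dv$ has no atoms, so the measure of a ball tends to $0$ uniformly with its radius. Treat the times $|s-t_0|\le\sqrt{r_0}$ separately and use {\bf (P1)}. Along every line we get
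\[
\int_0^Tds\int\sum_{\text{other lines }\ell\text{ of the collision}}\mb_B(\ell)\,d\Lambda_\pm(w)\le\eta,
\]
where $\eta\to0$ as $r_0\to0$, uniformly in $t_0$ and in the center of $B$.

$\diamond$ {\bf Step C: Closing the bounds.-} Suppose that
\begin{equation}\label{hyp}
A\le3\big(\mb_B+\alpha_1(t)\big),\qquad F^1\le\alpha_2(t),\qquad\text{with }\alpha_1,\alpha_2\le1 .
\end{equation}
By {\bf (P1)} and Step B there is a constant $C_2$, independent of $n$ and $r_0$, such that
\[
\int_t^T\hat\lambda\le C_2\Big(\eta+\int_t^T\alpha_1\Big),\qquad\int_0^t\big(\lambda+\lambda F+\beta\big)\le C_2\Big(\eta+\int_0^T\alpha_1+\int_0^t\alpha_2\Big).
\]
Choose $\alpha_1$ and $\alpha_2$ equal to these right-hand sides, that is,
\[
\alpha_1(t)=C_2\eta\,e^{C_2(T-t)},\qquad\alpha_2(t)=C_2\Big(\eta+\int_0^T\alpha_1\Big)e^{C_2t}.
\]
For small $r_0$ both are at most $1$. Then $\int_0^T\lambda\le1$, and \eqref{rec} returns the bounds \eqref{hyp}.

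To see that the sums are finite, restrict $A$ and $F^1$ to structures with at most $j$ collisions. The bounds \eqref{hyp} hold for $j=0$. The right-hand sides of \eqref{rec} are increasing in $A$ and $F^1$, and they involve only structures with fewer collisions. So \eqref{hyp} holds for every $j$ by induction, and for the full sums by monotone convergence. The lemma now follows from \eqref{root}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linked}]
Since $f_0$ is bounded, it suffices to bound the measure $dx\,dv$ of the linked configurations. We use induction on $k$. Take the collisions of a diagram in chronological order, and consider the last one which merges two different groups of agents. It splits the set into two linked sets, and a segment generated by the first collides with a segment generated by the second.

Two lines meet a bounded number of times on $[0,T]$, so each set generates at most $C_k$ segments. Being linked is invariant under translations. The translations of the second set for which one of its segments meets a segment of the first have measure at most $C_k\e^{d-1}$. Averaging over these translations and summing over the splittings completes the induction.
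\end{proof}

\end{document}
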